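\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\Ad}{Ad}

\title{An Elementary Proof that Quantum $SU(3)$\\ is a $2$-Graph $C^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short constructive proof of Giselsson's theorem: for every $q\in(0,1)$, the $C^*$-algebra $SU_q(3)$ is isomorphic to the $C^*$-algebra of a $2$-graph with six vertices, and the right action of the maximal torus corresponds to the gauge action. The isomorphism is implemented by the unitary part of an explicit invertible operator. No lifting theorem or extension theory is used.
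\end{abstract}

\section{Introduction}

Hong and Szyma\'nski~\cite{HS} showed that the odd quantum spheres of Vaksman and Soibelman~\cite{VS}, and in particular $SU_q(2)$, are graph $C^*$-algebras. Their isomorphisms are given by formulas. For $SU_q(3)$ one needs the higher rank graphs of Kumjian and Pask~\cite{KP}. Giselsson~\cite{Gis} proved that $SU_q(3)$ is $\T^2$-equivariantly isomorphic to $C^*(\Lambda)$, where $\Lambda$ is a $2$-graph with the following skeleton. (Each vertex also carries one loop of each color, not drawn.)
\[
\begin{tikzpicture}[>=stealth,thick,every node/.style={inner sep=2pt,font=\small}]
\node (CZ) at (0,0) {$[CZ]$};
\node (BZ) at (2.6,1.5) {$[BZ]$};
\node (CY) at (2.6,-1.5) {$[CY]$};
\node (BX) at (7,1.5) {$[BX]$};
\node (AY) at (7,-1.5) {$[AY]$};
\node (AX) at (9.6,0) {$[AX]$};
\foreach \p/\r in {CZ/BZ,CZ/AY,CY/AY,BX/AX}{\draw[->,red] (\p) -- (\r);}
\foreach \p/\r in {CZ/CY,CZ/BX,BZ/BX,AY/AX}{\draw[->,blue,dashed] (\p) -- (\r);}
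\foreach \p/\r in {BZ/AY,CY/BX}{
  \draw[->,red] (\p) to[bend left=6] (\r);
  \draw[->,blue,dashed] (\p) to[bend right=6] (\r);}
\end{tikzpicture}
\]
The proof in~\cite{Gis}, which is the only one we know of, identifies $C^*(\Lambda)$ with a limit algebra $SU_0(3)$ and then shows that $SU_0(3)\cong SU_q(3)$. The second step is the difficult one. It uses the type~I property of $SU_q(3)$, a result of Neshveyev and Tuset~\cite{NT} on kernels of representations, and a lifting lemma of Nagy~\cite{Nagy} that rests on the extension theory of Pimsner, Popa and Voiculescu~\cite{PPV}. It gives no formula for the isomorphism.

In this paper we prove the same theorem without these tools. We keep the graph, the generators and the two-step plan of~\cite{Gis}, but use none of the results proved there. We quote two standard theorems, both also needed in~\cite{Gis}: the faithfulness of the Soibelman representation and the gauge-invariant uniqueness theorem.

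The idea is as follows. Apart from a factor $C(\T^2)$, the generators act on $\ell^2(\N^3)$, with coordinates $(j,k,m)$. Polar decomposition replaces them by partial isometries that depend on $q$ essentially only near the $k$-axis. Far out along this axis they are described by the tensor square of the standard representation of $SU_q(2)$, and there an explicit unitary $W_q$ removes the dependence on $q$. We interpolate between this unitary and the identity with the slowly varying function $k/(1+j+k+m)$. All the errors are compact, and so they can be absorbed into both algebras. The first step also becomes shorter, because we check the Cuntz--Krieger relations directly on $\N^3$ instead of decomposing an abstract representation of $C^*(\Lambda)$.

Several ingredients come from earlier work. Lemma~\ref{normal} is essentially the computation of Hong and Szyma\'nski~\cite{HS}, which is applied in~\cite{Gis} to a quotient of $SU_q(3)$. Lemma~\ref{compacts} is known, and it plays the same part in~\cite{Gis}. The tensor square was decomposed by Koornwinder~\cite{Koo} in terms of Wall polynomials, and Szyma\'nski~\cite{Szy} showed that the comultiplications of $SU_q(2)$ and $SU_0(2)$ are unitarily conjugate. The property we need is norm continuity of $W_q$ in $q$. The cutoff is a concrete form of the partitions of unity in Kasparov's technical theorem~\cite{Kas}. We prove everything we use from these sources. For the limit $q=0$ of other groups, see Matassa and Yuncken~\cite{MY}, Giri and Pal~\cite{GP}, and Sims and Yuncken~\cite{SY}. In particular, \cite{MY} carries out the first step for all compact semisimple Lie groups by means of crystal bases.

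\subsection{Rank 2 Graph $C^*$-algebras}

Throughout, $0\in\N$. A \emph{$2$-graph} is a countable category $\Lambda$ with a functor $\deg:\Lambda\to\N^2$ such that each decomposition $\deg f=\mathbf m+\mathbf n$ comes from exactly one factorization $f=gh$ with $\deg g=\mathbf m$ and $\deg h=\mathbf n$. We write $r$ and $s$ for range and source. Objects are called vertices, and arrows of degree $(1,0)$ and $(0,1)$ are called blue and red edges.

Conversely, take a finite directed graph with blue and red edges, and a bijection from the red-blue to the blue-red paths of length two that preserves range and source. By~\cite[Section~6]{KP}, there is a unique $2$-graph with these edges in which corresponding paths have the same composite. We consider only $2$-graphs of this kind in which every vertex receives edges of both colors.

\begin{defn}
$C^*(\Lambda)$ is the universal $C^*$-algebra generated by mutually orthogonal projections $P_v$, one for each vertex, and partial isometries $S_f$, one for each arrow, such that $S_{\mathrm{id}_v}=P_v$ and
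\begin{equation}\label{CK}
S_{fg}=S_fS_g,\qquad S_f^*S_f=P_{s(f)},\qquad
P_v=\sum_{r(f)=v,\ \deg f=\mathbf n}S_fS_f^*
\end{equation}
for composable $f,g$ and all $\mathbf n\in\N^2$. The \emph{gauge action} of $w\in\T^2$ is $\alpha_w(S_f)=w^{\deg f}S_f$.
\end{defn}

To produce such a family it suffices to give $P_v$ and $S_e$ for the vertices and edges, to check the last two relations for edges, and to check that the two factorizations of each arrow of degree $(1,1)$ give the same product. The product along a factorization of any $f$ into edges is then independent of the factorization, and~\eqref{CK} follows by induction on the degree.

\begin{thm}[{\cite[Theorem~3.4]{KP}}]\label{GIUT}
Let $\beta$ be an action of $\T^2$ on a $C^*$-algebra $\mathcal A$, and let $\phi:C^*(\Lambda)\to\mathcal A$ be a $*$-homomorphism with $\phi\circ\alpha_w=\beta_w\circ\phi$ for all $w$. If $\phi(P_v)\neq0$ for every vertex $v$, then $\phi$ is injective.
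\end{thm}

\section{$SU_q(3)$ as the $C^*$-algebra of $\Lambda$}

We realize the algebras $SU_q(3)$, $0\le q<1$, inside one $C^*$-algebra, and then take two steps.
\begin{itemize}
\item[(i)] We read off $\Lambda$ from the generators of $SU_0(3)$, and show that $C^*(\Lambda)\cong SU_0(3)$.
\item[(ii)] We construct a unitary that conjugates $SU_0(3)$ onto $SU_q(3)$.
\end{itemize}

\subsection{The Algebra $SU_q(3)$ and its Soibelman Representation}

Let $0<q<1$. The Hopf $*$-algebra $\mathbb C[SU(3)]_q$ is generated by the entries of a $3\times3$ matrix $\mathbf t=(t_{ij})$. For $i<k$ and $j<l$ they satisfy
\begin{gather*}
t_{nj}t_{nl}=qt_{nl}t_{nj},\qquad t_{in}t_{kn}=qt_{kn}t_{in}\qquad(n=1,2,3),\\
[t_{il},t_{kj}]=0,\qquad [t_{ij},t_{kl}]=(q-q^{-1})t_{il}t_{kj},
\end{gather*}
and the quantum determinant $\det_q\mathbf t$ equals $1$. The comultiplication is $\Delta(t_{ij})=\sum_kt_{ik}\ot t_{kj}$, and $t_{ij}^*$ is $(-q)^{j-i}$ times the quantum minor that omits row $i$ and column $j$. In particular, the first and third columns generate it as a $*$-algebra. Its enveloping $C^*$-algebra is denoted by $SU_q(3)$.

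Define operators on $\ell^2(\N)$ by $\sigma e_n=\sqrt{1-q^{2n+2}}\,e_{n+1}$ and $De_n=q^ne_n$. Then
\begin{equation}\label{basic}
D=D^*,\qquad D\sigma=q\sigma D,\qquad \sigma\sigma^*=1-D^2,\qquad \sigma^*\sigma=1-q^2D^2 .
\end{equation}
Let $u_1,u_2$ be the coordinate functions on $\T^2$. There are $*$-representations $\pi_1,\pi_2,\tau$ that send $\mathbf t$ to
\[
\begin{pmatrix}\sigma^*&qD&0\\-D&\sigma&0\\0&0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0&0\\0&\sigma^*&qD\\0&-D&\sigma\end{pmatrix},\qquad
\begin{pmatrix}\bar u_1&0&0\\0&u_1\bar u_2&0\\0&0&u_2\end{pmatrix},
\]
respectively. Here $\tau$ is restriction to the maximal torus, and it fixes our coordinates on that torus. The Soibelman representation
\[
t_{ij}\mapsto\sum_{k,l,n}\pi_1(t_{ik})\ot\pi_2(t_{kl})\ot\pi_1(t_{ln})\ot\tau(t_{nj})
\]
is faithful on $SU_q(3)$; see~\cite{KS}. To match the formulas of~\cite{Gis}, we interchange its first and third tensor factors.

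Let $H=\ell^2(\N^3)$, with basis $e_{j,k,m}=e_j\ot e_k\ot e_m$. Multiplying the matrices shows that $t_{11}^*,\,-t_{21}^*,\,t_{31}^*$ are sent to $x\ot u_1,\,y\ot u_1,\,z\ot u_1$, and that $t_{33},\,q^{-1}t_{23},\,q^{-2}t_{13}$ are sent to $a\ot u_2,\,b\ot u_2,\,c\ot u_2$, where
\begin{equation}\label{gens}
\begin{aligned}
a&=1\ot\sigma\ot1, &\qquad x&=\sigma\ot1\ot\sigma-qD\ot\sigma\ot D,\\
b&=1\ot D\ot\sigma, & y&=\sigma\ot1\ot D+D\ot\sigma\ot\sigma^*,\\
c&=1\ot D\ot D, & z&=D\ot D\ot1 .
\end{aligned}
\end{equation}
We may therefore identify
\begin{equation}\label{model}
SU_q(3)=C^*(x\ot u_1,\,y\ot u_1,\,z\ot u_1,\,a\ot u_2,\,b\ot u_2,\,c\ot u_2)\subseteq\mathcal B(H)\ot C(\T^2).
\end{equation}
The right action $\beta_w=(\mathrm{id}\ot(\mathrm{ev}_w\circ\tau))\circ\Delta$ of the maximal torus becomes the translation $u_i\mapsto w_iu_i$ of the last factor.

\subsection{The Algebra $SU_0(3)$}

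With the convention $0^0=1$, the formulas \eqref{basic}--\eqref{model} make sense for $q=0$. They define $SU_0(3)$, on which $\beta$ again acts by translation. Now $\sigma$ is the unilateral shift $S$, and $D$ is the projection $P$ onto $\mathbb Ce_0$. We write $A,B,C,X,Y,Z$ for the operators~\eqref{gens} at $q=0$. Each is the partial isometry induced by an injective partial map of $\N^3$, which we denote by the same letter:
\begin{equation}\label{maps}
\begin{aligned}
A&:(j,k,m)\mapsto(j,k+1,m), &\qquad X&:(j,k,m)\mapsto(j+1,k,m+1),\\
B&:(j,0,m)\mapsto(j,0,m+1), & Y&:\begin{cases}(j,k,0)\mapsto(j+1,k,0),\\ (0,k,m+1)\mapsto(0,k+1,m),\end{cases}\\
C&:(j,0,0)\mapsto(j,0,0), & Z&:(0,0,m)\mapsto(0,0,m).
\end{aligned}
\end{equation}
Basis vectors outside the indicated domain are sent to $0$. We call $X,Y,Z$ blue and $A,B,C$ red. The symbol $G$ will stand for any of the six letters, and we put $u_G=u_1$ for blue $G$ and $u_G=u_2$ for red $G$.

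\subsection{Construction of the 2-graph $\Lambda$}

The ranges of $A,B,C$ partition $\N^3$, and so do those of $X,Y,Z$. Write $[GG']$ for the intersection of the ranges of a red letter $G$ and a blue letter $G'$. The vertices of $\Lambda$ are the six nonempty intersections:
\[
\begin{aligned}
{[CZ]}&=\{j=k=m=0\}, &\qquad [BX]&=\{k=0,\ jm>0\},\\
[BZ]&=\{j=k=0,\ m>0\}, & [AY]&=\{k>0,\ jm=0\},\\
[CY]&=\{k=m=0,\ j>0\}, & [AX]&=\{k>0,\ jm>0\}.
\end{aligned}
\]
By~\eqref{maps}, a letter $G$ is either defined nowhere on a vertex $v$, or it maps all of $v$ into a single vertex $v'$. In the second case we draw an edge $v\to v'$ with the label and color of $G$. The table lists $v'$, and it gives the skeleton shown in the introduction.
\[
\begin{array}{c|cccccc}
 &[CZ]&[BZ]&[CY]&[BX]&[AY]&[AX]\\ \hline
A&[AY]&[AY]&[AY]&[AX]&[AY]&[AX]\\
B&[BZ]&[BZ]&[BX]&[BX]&-&-\\
C&[CZ]&-&[CY]&-&-&-\\ \hline
X&[BX]&[BX]&[BX]&[BX]&[AX]&[AX]\\
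Y&[CY]&[AY]&[CY]&-&[AY]&-\\
Z&[CZ]&[BZ]&-&-&-&-
\end{array}
\]
Composing the maps~\eqref{maps}, from right to left, we find
\begin{equation}\label{squares}
\begin{aligned}
AX&=XA, &\qquad AY&=YA, &\qquad AZ&=YB,\\
BX&=XB, & BY&=XC, & BZ&=ZB,\\
CX&=ZA=0, & CY&=YC, & CZ&=ZC.
\end{aligned}
\end{equation}
These identities pair the nine red-blue words with the nine blue-red words. A word labels a path with source $v$ exactly when its composite is defined on $v$. That path is then unique, and its range is the vertex containing the image of $v$. Hence~\eqref{squares} gives a bijection between red-blue and blue-red paths that preserves range and source.

\begin{defn}
$\Lambda$ is the $2$-graph determined by these edges and this bijection.
\end{defn}

This is the $2$-graph of~\cite{Gis}. The labelled skeleton is the same, and in the cases where range and source do not force the bijection, the rules imposed there are $AZ=YB$, $AY=YA$, $BY=XC$ and $BX=XB$.

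\subsection{Proof that $C^*(\Lambda)\cong SU_0(3)$}

\begin{prop}\label{zero}
There is an isomorphism $\phi:C^*(\Lambda)\to SU_0(3)$ with $\phi\circ\alpha_w=\beta_w\circ\phi$ for all $w\in\T^2$.
\end{prop}

\begin{proof}
Let $\Pi_v$ be the projection of $H$ onto $\ell^2(v)$. For a vertex $v$ and an edge $e$ with label $G$, put
\[
\phi(P_v)=\Pi_v\ot1,\qquad \phi(S_e)=G\,\Pi_{s(e)}\ot u_G .
\]
The $\Pi_v$ are nonzero and mutually orthogonal. Since $G$ is defined and injective on $s(e)$, we have $\phi(S_e)^*\phi(S_e)=\phi(P_{s(e)})$. Fix a vertex $v$ and a color. Then $v$ is contained in the range of one letter $G$ of that color and is disjoint from the ranges of the other two. So $v$ is the disjoint union of the sets $G(s(e))$, where $e$ runs over the edges of that color with range $v$. This is the last relation in~\eqref{CK} for edges. Finally, the product along a path with source $v$ and label $GG'$, of degree $(1,1)$, is $GG'\Pi_v\ot u_1u_2$. By~\eqref{squares} it is the same for both factorizations.

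Thus $\phi$ extends to a $*$-homomorphism, which is clearly equivariant. It is injective by Theorem~\ref{GIUT}. Its image lies in $SU_0(3)$, because $\Pi_{[GG']}=GG^*G'G'^*$. It is all of $SU_0(3)$, because $G\ot u_G$ is the sum of the $\phi(S_e)$ over the edges labelled $G$.
\end{proof}

\subsection{Proof that $SU_0(3)$ and $SU_q(3)$ are Conjugate}

\begin{prop}\label{conj}
For each $q\in(0,1)$ there is a unitary $U_q$ on $H$ such that
\[
(U_q\ot1)\,SU_0(3)\,(U_q\ot1)^*=SU_q(3).
\]
\end{prop}

In the lemmas below, $q$ is any number in $[0,1)$. The first of them allows us to ignore compact errors.

\begin{lem}\label{compacts}
$\K(H)\ot C(\T^2)\subseteq SU_q(3)$.
\end{lem}

\begin{proof}
The powers of $c^*cz^*z\ot1\in SU_q(3)$ converge in norm to $E\ot1$, where $E$ is the projection onto $\mathbb Ce_{0,0,0}$. As $zE=cE=E$, the algebra contains $E\ot u_1$ and $E\ot u_2$, and hence $E\ot C(\T^2)$. So it contains $a^kb^my^jE\ot C(\T^2)$. Since $a^kb^my^je_{0,0,0}$ is a nonzero multiple of $e_{j,k,m}$, these subspaces generate $\K(H)\ot C(\T^2)$.
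\end{proof}

Next we change the generators. Call a tuple $(g_1,\dots,g_n)$ of bounded operators on a Hilbert space a \emph{$q$-sphere} if
\begin{gather*}
g_lg_i=qg_ig_l,\qquad g_l^*g_i=qg_ig_l^*\qquad(i<l),\\
g_i^*g_i-q^2g_ig_i^*=(1-q^2)\sum_{l\ge i}g_lg_l^*,\qquad \sum_l g_lg_l^*=1 .
\end{gather*}
For $n=1$ this says that $g_1$ is unitary. These are the relations of the quantum spheres of~\cite{VS}. The triples $(a,b,c)$ and $(x,y,z)$ are $q$-spheres. This is the familiar property of the outer columns of $\mathbf t$, and it is checked by multiplying out~\eqref{gens}, using only~\eqref{basic}.

Write $\ph(g)$ for the partial isometry in the polar decomposition of $g$. We define the \emph{normalization} $(\hat g_1,\dots,\hat g_n)$ of a $q$-sphere recursively by
\[
\hat g_i=\ph(g_ip_i),\qquad p_i=1-\sum_{l<i}\hat g_l\hat g_l^* .
\]

\begin{lem}\label{normal}
Let $(g_1,\dots,g_n)$ be a $q$-sphere. Then $\hat g_1$ is an isometry. If $n>1$, then $\ker g_1^*$ reduces $g_2,\dots,g_n$, and their restrictions to it form a $q$-sphere. Each $g_ip_i$ has closed range, and $C^*(\hat g_1,\dots,\hat g_n)=C^*(g_1,\dots,g_n)$.
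\end{lem}

\begin{proof}
Put $g=g_1$. Since $g^*g=1-q^2+q^2gg^*$ is invertible, $g$ has closed range and $\hat g=g|g|^{-1}$ is an isometry in $C^*(g)$. Substituting $gg^*=\hat g(g^*g)\hat g^*$ repeatedly, we get
\begin{equation}\label{modulus}
g^*g=(1-q^2)\sum_{i\ge0}q^{2i}\hat g^i\hat g^{*i}.
\end{equation}
Hence $C^*(g)=C^*(\hat g)$.

For $l>1$ we have $g_lgg^*=qgg_lg^*=gg^*g_l$. So $g_l$ commutes with $|g|$ and with the projection $p_2$ onto $\ker g^*$. It follows that $g_l\hat g=q\hat gg_l$, and therefore $g_l=g_lp_2+q\hat gg_l\hat g^*$. Iterating gives
\[
g_l=\sum_{i\ge0}q^i\hat g^i(g_lp_2)\hat g^{*i}.
\]
Thus $C^*(g_1,\dots,g_n)=C^*(\hat g,g_2p_2,\dots,g_np_2)$. On $\ker g^*$ we have $\sum_{l>1}g_lg_l^*=1$, so the restrictions of $g_2,\dots,g_n$ form a $q$-sphere. Induction on $n$ finishes the proof.
\end{proof}

Let $(A_q,B_q,C_q)$ and $(X_q,Y_q,Z_q)$ be the normalizations of $(a,b,c)$ and $(x,y,z)$. Tensoring a $q$-sphere with a unitary tensors its normalization with the same unitary. So Lemma~\ref{normal} gives
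\begin{equation}\label{newgens}
SU_q(3)=C^*(G_q\ot u_G:\ G=A,B,C,X,Y,Z).
\end{equation}
Let $\K=\K(\ell^2(\N))$, which contains $D$ and $\sigma-S$, and consider the ideal
\[
\I=\K\ot C^*(S)\ot\K\subseteq C^*(S)^{\ot3}.
\]

\begin{lem}\label{axis}
For each letter $G$ we have $G_q-G\in\I$.
\end{lem}

\begin{proof}
The equalities $A_q=A$, $B_q=B$ and $C_q=C$ are immediate from~\eqref{gens}. Write $\equiv$ for congruence modulo $\I$. If $g\equiv g'$ in $C^*(S)^{\ot3}$ and both have closed range, then $\ph(g)\equiv\ph(g')$, because $\ph(g)=gh(g^*g)$ and $\ph(g')=g'h(g'^*g')$ for a common continuous function $h$. Now $x\equiv\sigma\ot1\ot\sigma$, so $X_q\equiv X$. Consequently
\begin{align*}
y(1-X_qX_q^*)\equiv y(1-XX^*)&=\sigma\ot1\ot P+\sigma P\ot1\ot D(1-P)+P\ot\sigma\ot\sigma^*\\
&\equiv S\ot1\ot P+P\ot\sigma\ot S^*.
\end{align*}
The last operator is $Y$ times a positive invertible diagonal operator, so $Y_q\equiv Y$. Finally, $z(1-X_qX_q^*-Y_qY_q^*)\equiv z(P\ot P\ot1)=Z$, so $Z_q\equiv Z$.
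\end{proof}

To describe what happens as $k\to\infty$, replace $(\sigma,D)$ in the middle factor of~\eqref{gens} by the scalars $(1,0)$, which also satisfy~\eqref{basic}. Then $z$ becomes $0$, and $(x,y)$ becomes the $q$-sphere
\[
\xi=\sigma\ot\sigma-qD\ot D,\qquad \eta=\sigma\ot D+D\ot\sigma^*
\]
on $\ell^2(\N^2)$. Let $(M_q,N_q)$ be its normalization. By Lemma~\ref{normal}, $M_q$ is an isometry and $\eta$ restricts to a unitary on $\ker\xi^*=\ker M_q^*$. In particular $N_q=\eta(1-M_qM_q^*)$.

\begin{lem}\label{path}
There is a norm-continuous path $(W_q)_{q\in[0,1)}$ of unitaries on $\ell^2(\N^2)$ with $M_qW_q=W_qM_0$ and $N_qW_q=W_qN_0$.
\end{lem}

\begin{proof}
For $d\in\Z$ and $n\in\N$, let $v^d_n$ be the basis vector $e_j\ot e_m$ with $j-m=d$ and $\min(j,m)=n$. Let $H_d$ be the closed span of $v^d_0,v^d_1,\dots$, and put
\[
\lambda_n=\prod_{i=1}^n(1-q^{2i}),\qquad \gamma^d_n=(\lambda_n\lambda_{n+|d|})^{1/2}.
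\]
Then $\xi=\xi_1-\xi_2$, where
\[
\xi_1v^d_n=\frac{\gamma^d_{n+1}}{\gamma^d_n}\,v^d_{n+1},\qquad \xi_2v^d_n=q^{2n+|d|+1}v^d_n .
\]
On $H_d$ the equation $\xi^*f=0$ is a two-term recursion. Its solutions are the multiples of the unit vector
\[
f^d=\kappa_d\sum_{l\ge0}\frac{q^{l(l+|d|)}}{\gamma^d_l}\,v^d_l,\qquad
\kappa_d=\Bigl(\sum_{l\ge0}\frac{q^{2l(l+|d|)}}{(\gamma^d_l)^2}\Bigr)^{-1/2}.
\]
The operator $\eta$ maps $H_d$ into $H_{d+1}$, is unitary on $\ker\xi^*$, and has nonnegative matrix entries. Hence $\eta f^d=f^{d+1}$.

The vectors $M_q^nf^d$ are orthonormal, so $W_qv^d_n=M_q^nf^d$ defines an isometry. We have $W_0=1$ and, for all $q$,
\[
M_qW_qv^d_n=W_qv^d_{n+1},\qquad N_qW_qv^d_n=\delta_{n,0}\,W_qv^{d+1}_0 .
\]
This proves the two intertwining relations. It remains to prove norm continuity. Unitarity will follow, since $1-W_qW_q^*$ is then a continuous path of projections starting at $0$.

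By~\eqref{modulus}, $\xi^*\xi M_q^nf^d=(1-q^{2n+2})M_q^nf^d$, and so $W_qv^d_n=\lambda_n^{-1/2}\xi^nf^d$. Since $\xi_2\xi_1=q^2\xi_1\xi_2$, the $q$-binomial formula gives
\[
\xi^n=\sum_{i=0}^n(-1)^i\frac{\lambda_n}{\lambda_i\lambda_{n-i}}\,\xi_1^{n-i}\xi_2^i .
\]
Applying this to $f^d$, we find that on each basis vector
\begin{equation}\label{series}
W_q=\sum_{i,l\ge0}(-1)^iq^{i+l}L_{il}(q),
\end{equation}
where $L_{il}(q)$ is the weighted shift that kills $v^d_n$ for $n<i$ and otherwise acts by
\begin{equation}\label{weights}
L_{il}(q)v^d_n=\kappa_d\;q^{l(l-1+|d|)+i(2l+|d|)}\;
\frac{\lambda_n^{1/2}\,\gamma^d_{n-i+l}}{\lambda_i\,\lambda_{n-i}\,(\gamma^d_l)^2}\;v^d_{n-i+l}.
\end{equation}

Fix $\rho<1$. Call a family of functions of $q\in[0,\rho]$ \emph{tame} if it is uniformly bounded and uniformly Lipschitz. The product of two tame families is tame, and so is any fixed real power of a tame family with a positive lower bound. The family $(q^n)_{n\in\N}$ is tame. So is $(\lambda_n)$, because
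\[
0<\prod_{i\ge1}(1-\rho^{2i})\le\lambda_n\le1,\qquad
\Bigl|\frac{d\lambda_n}{dq}\Bigr|\le\sum_{i\ge1}2i\rho^{2i-1}.
\]
Next, $\kappa_d^{-2}\ge1$, and $\kappa_d^{-2}=\sum_lq^{2l}h_{l,d}$ with $(h_{l,d})$ tame. The suprema and Lipschitz constants of the $q^{2l}$ are summable, so $(\kappa_d^{-2})$ and $(\kappa_d)$ are tame. Hence the weights in~\eqref{weights}, indexed by $i,l,n,d$, form a tame family. The norm of a weighted shift is the supremum of the moduli of its weights, so the $L_{il}$ are norm-continuous on $[0,\rho]$ and have a common bound. Thus~\eqref{series} converges in norm, uniformly on $[0,\rho]$, and $W_q$ is norm-continuous.
\end{proof}

We now carry these unitaries over to $H$. Let $\zeta$ be the bilateral shift $e_n\mapsto e_{n+1}$ on $\ell^2(\Z)$, and put $\tilde H=\ell^2(\N^2)\ot\ell^2(\Z)$. On $\tilde H$ we have the $q$-spheres
\[
(\tilde a,\tilde b,\tilde c)=(1\ot\zeta,\,0,\,0),\qquad
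(\tilde x,\tilde y,\tilde z)=(\xi\ot\zeta,\,\eta\ot1,\,0),
\]
whose normalizations are
\[
(\tilde A_q,\tilde B_q,\tilde C_q)=(1\ot\zeta,\,0,\,0),\qquad
(\tilde X_q,\tilde Y_q,\tilde Z_q)=(M_q\ot\zeta,\,N_q\ot1,\,0).
\]
Define a contraction $V:H\to\tilde H$, independent of $q$, by
\[
Ve_{j,k,m}=\chi(j,k,m)\;e_j\ot e_m\ot e_{k+m},\qquad \chi(j,k,m)=\frac{k}{1+j+k+m}.
\]
We write $R\sim R'$ if $R-R'$ is compact.

\begin{lem}\label{cutoff}
\textup{(a)} For each letter $G$ we have $VG_q\sim\tilde G_qV$ and $VG_q^*\sim\tilde G_q^*V$.

\textup{(b)} $(1-V^*V)R$ is compact for every $R\in\I$.
\end{lem}

\begin{proof}
(a) The operators $R\oplus\tilde R$ on $H\oplus\tilde H$ with $VR\sim\tilde RV$ and $VR^*\sim\tilde R^*V$ form a $C^*$-algebra $\mathcal C$. We claim that it contains the following six operators:
\[
\begin{aligned}
(\sigma\ot1\ot1)&\oplus(\sigma\ot1\ot1), &\qquad (D\ot1\ot1)&\oplus(D\ot1\ot1),\\
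(1\ot\sigma\ot1)&\oplus(1\ot1\ot\zeta), & (1\ot D\ot1)&\oplus0,\\
(1\ot1\ot\sigma)&\oplus(1\ot\sigma\ot\zeta), & (1\ot1\ot D)&\oplus(1\ot D\ot1).
\end{aligned}
\]
In each case, $VR-\tilde RV$ and $VR^*-\tilde R^*V$ send distinct basis vectors to multiples of distinct basis vectors. The function $\chi$ vanishes for $k=0$, and its values at $(j,k,m)$ and at a neighboring point of $\N^3$ differ by at most $1/(1+j+k+m)$. Also $1-\sqrt{1-q^{2k}}\le q^k$. The image of $e_{j,k,m}$ under either difference therefore has norm at most
\[
\frac1{1+j+k+m}+q^k\chi(j,k,m)=\frac{1+kq^k}{1+j+k+m}.
\]
This tends to $0$ at infinity, which proves the claim.

By~\eqref{gens}, $\mathcal C$ now contains the $q$-spheres $(a\oplus\tilde a,\,b\oplus\tilde b,\,c\oplus\tilde c)$ and $(x\oplus\tilde x,\,y\oplus\tilde y,\,z\oplus\tilde z)$. By Lemma~\ref{normal} it contains their normalizations, whose entries are the $G_q\oplus\tilde G_q$.

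(b) The operator $1-V^*V$ is diagonal with entries $1-\chi^2$, and these tend to $0$ as $k\to\infty$ with $j,m$ fixed. So $(1-V^*V)(F_n\ot1\ot F_n)$ is compact, where $F_n$ is the projection onto the span of $e_0,\dots,e_n$. The projections $F_n\ot1\ot F_n$ form an approximate unit for $\I$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{conj}]
First let $p,p'\in[0,1)$ satisfy $\|W_{p'}-W_p\|<1$. The unitary $\Omega=W_{p'}W_p^*\ot1$ on $\tilde H$ conjugates $\tilde G_p$ to $\tilde G_{p'}$ for every letter $G$, and $\|\Omega-1\|<1$. Hence
\begin{equation}\label{glue}
T_{p',p}=1+V^*(\Omega-1)V=(1-V^*V)+V^*\Omega V
\end{equation}
is invertible. Lemma~\ref{cutoff}(a) gives
\[
V^*\Omega V\,G_p\sim V^*\Omega\tilde G_pV=V^*\tilde G_{p'}\Omega V\sim G_{p'}\,V^*\Omega V,
\]
and in the same way $V^*VG_{p'}\sim G_{p'}V^*V$. Since $G_p-G_{p'}\in\I$ by Lemma~\ref{axis}, Lemma~\ref{cutoff}(b) gives
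\[
(1-V^*V)G_p\sim(1-V^*V)G_{p'}\sim G_{p'}(1-V^*V).
\]
Adding the two lines, we get $T_{p',p}G_p\sim G_{p'}T_{p',p}$. The same computation applies to $G_p^*$ and $G_{p'}^*$.

Given $q$, use Lemma~\ref{path} to choose $0=q_0<\dots<q_n=q$ with $\|W_{q_{i+1}}-W_{q_i}\|<1$ for all $i$, and put
\[
T=T_{q_n,q_{n-1}}\cdots T_{q_1,q_0},\qquad U_q=T(T^*T)^{-1/2}.
\]
Then $T$ is invertible, $TG_0\sim G_qT$ and $TG_0^*\sim G_q^*T$. Thus $T^*TG_0\sim T^*G_qT\sim G_0T^*T$. So $(T^*T)^{-1/2}$ also commutes with $G_0$ modulo compact operators, and the unitary $U_q$ satisfies $U_qG_0U_q^*\sim G_q$. In other words,
\[
(U_q\ot1)(G_0\ot u_G)(U_q\ot1)^*-G_q\ot u_G\in\K(H)\ot C(\T^2)
\]
for all six letters. By Lemma~\ref{compacts}, both $(U_q\ot1)SU_0(3)(U_q\ot1)^*$ and $SU_q(3)$ contain $\K(H)\ot C(\T^2)$. By~\eqref{newgens}, each therefore contains a generating set of the other.
\end{proof}

\begin{rem}
Since $W_q$ preserves each $H_d$, the operators~\eqref{glue} preserve $j-m$ and $k+m$. Hence $U_q$ is a direct sum of finite unitary matrices, and each of them can be computed from~\eqref{series} and~\eqref{glue}.
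\end{rem}

The two propositions together give the main theorem of~\cite{Gis}.

\begin{thm}
For every $q\in(0,1)$ there is an isomorphism $\phi_q:C^*(\Lambda)\to SU_q(3)$ such that $\phi_q\circ\alpha_w=\beta_w\circ\phi_q$ for all $w\in\T^2$, where $\alpha$ is the gauge action and $\beta$ is the right action of the maximal torus. On an edge $e$ with label $G$ it is given by
\[
\phi_q(S_e)=U_q\,G\,\Pi_{s(e)}\,U_q^*\ot u_G .
\]
\end{thm}

\begin{proof}
By Propositions~\ref{zero} and~\ref{conj}, $\phi_q=\Ad(U_q\ot1)\circ\phi$ is an isomorphism onto $SU_q(3)$. It is equivariant because $\phi$ is, and because $\beta$ acts only on the factor $C(\T^2)$.
\end{proof}

\end{document}
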